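\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\hq}{\hat{\bm q}}
\newcommand{\bs}{\bm\sigma}
\newcommand{\be}{\bm\eta}
\newcommand{\Rea}{\mathrm{Re}\,}

\begin{document}

\title{Exact sum rules and an upper bound for the $B^*B\pi$ coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the static and chiral limits of QCD we derive two exact sum rules for the coupling $\hat g$ that governs the $B^*B\pi$ and $D^*D\pi$ vertices: $\hat g=3\,\Rea\sum h^*\tau_{1/2}=3\sqrt2\,\Rea\sum d^*\tau_{3/2}$. Here $\tau_{1/2,3/2}$ are the $P$-wave Isgur-Wise amplitudes, and $h,d$ are the pion couplings of the same states. No truncation is made, and the absence of subtractions follows from positivity. If the remainder of the Adler-Weisberger sum rule is non-negative, as it is at large $N_c$, the Isgur-Wise slope $\rho^2$ bounds the coupling: $\hat g^2\le2\rho^2(4\rho^2-3)/[(2\rho^2-1)(4\rho^2+1)]$, up to a power correction that we also bound. This lowers the limit $\hat g\le1$ to $\hat g\le0.78$ and, with the lattice coupling, raises Uraltsev's limit $\rho^2\ge3/4$ to $\rho^2\ge0.84(2)$. The lowest narrow doublet alone contributes $0.51(4)$ to the second sum rule. An interpolation to the $b$-quark mass gives $g_{B^*B\pi}=43.1(2.2)$.
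\end{abstract}

\maketitle

\section{INTRODUCTION}

The coupling of the pion to the ground-state heavy mesons $H$ and $H^*$ enters much of heavy-flavor physics. It fixes the residue of the $H^*$ pole in the $H\to\pi$ form factor, and its static limit $\hat g$ is the leading constant of heavy meson chiral perturbation theory \cite{HMChPT}. For charm, the $D^*$ width gives $g_{D^*D\pi}=16.82(25)$ \cite{PDG,XR}. The $B^*$ lies below the $B\pi$ threshold, so $g_{B^*B\pi}$ has to come from theory.

Several methods have been applied. Two-flavor lattice QCD gives $\hat g=0.492(29)$ \cite{ALPHA}, with a three-flavor study reported in preliminary form \cite{CLS}. The direct calculation at the $b$-quark mass gives $0.56(3)(7)$ \cite{Flynn}. Light-cone sum rules prefer $\hat g\simeq0.30$ \cite{LCSR,Wang}. Xu and Raya \cite{XR} obtained $g_{B^*B\pi}=40.09^{+1.51}_{-1.37}$ from Dyson-Schwinger and Bethe-Salpeter equations (DSEs/BSEs) with Poincar\'e-covariant amplitudes. Their error measures numerical noise; the effects of the impulse approximation and of the model kernel are left unquantified.

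Much less is known without such approximations. The standard analytic constraint is the Adler-Weisberger (AW) sum rule \cite{AW,Weinberg}, applied to heavy mesons in Refs.~\cite{CP,BLY}, which gives $\hat g\le1$ when its continuum is non-negative. Separately, the sum rules of Bjorken \cite{Bjorken} and Uraltsev \cite{Uraltsev} constrain the Isgur-Wise (IW) functions. Le Yaouanc, Oliver and Raynal showed that these express the action of the Lorentz group on the light cloud \cite{LOR}.

Here we connect the two sets of constraints, and find that Lorentz covariance ties $\hat g$ to the $P$-wave spectrum in QCD itself. The main results are Eqs.~\eqref{sumrules} and \eqref{bound}, which we have not found in the literature. Their nearest relative is the Fubini-Furlan-Rossetti sum rule for pion photoproduction on the nucleon \cite{FFR}, which assumes an unsubtracted dispersion relation. In our case that property can be derived, using the familiar device of bounding an exclusive amplitude by an inclusive spectral function \cite{Okubo}. The results are exact relations and an improved bound; they do not fix the static coupling more precisely than the lattice does.

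Section~\ref{sec2} contains the derivations. Section~\ref{sec3} evaluates them with published data and passes to the physical $b$ quark, and Sec.~\ref{sec4} summarizes. The Appendix shows that the bound is close to optimal.

\section{The strong coupling from causality and unitarity}
\label{sec2}

\subsection{Pion couplings and Isgur-Wise amplitudes}

For a charged pion, define
\begin{equation}
\begin{gathered}
\langle H\pi(q)|H^*\rangle=g_{H^*H\pi}\,\epsilon\cdot q,\\
\hat g_H=\frac{f_\pi\,g_{H^*H\pi}}{2\sqrt{M_HM_{H^*}}},
\end{gathered}
\label{def}
\end{equation}
with $f_\pi=130.2$~MeV. Throughout this section the heavy quark is static and the pion is massless, so that $\hat g_H\to\hat g$. We assume the usual properties of a local field theory: microcausality, tempered correlation functions and completeness.

The heavy-quark spin decouples. Let $|k\rangle$ be the states of the light cloud at rest, with excitation energies $\epsilon_k$. The label $0$ denotes the ground doublet, $j^P=\frac12^-$, with a fixed third component of isospin. The labels $r$ and $s$ run over all isospin-$\frac12$ levels with $j^P=\frac12^+$ and $\frac32^+$, continuum included. Amplitudes are matrices in the spin of the cloud.

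Following Weinberg \cite{Weinberg}, we write the vertex for $k\to k'\pi^0$ at $q=\omega(1,\hq)$, $\omega=\epsilon_k-\epsilon_{k'}$, as
\begin{equation}
\langle k'|j_\pi|k\rangle=\frac{i\omega}{\sqrt2f_\pi}\,X_{k'k}(\hq).
\label{vertex}
\end{equation}
Here $j_\pi$ is the pion source and $X(\hq)$ is Hermitian. Within the ground doublet, Eq.~\eqref{vertex} holds as $\omega\to0$. Rotations and parity allow one structure per level:
\begin{equation}
\begin{gathered}
X_{00}=\hat g\,\bs\cdot\hq,\qquad X_{r0}=h_r,\\
X_{s0}=\sqrt{3/2}\;d_s\,(\bm S^\dagger\cdot\hq)(\bs\cdot\hq).
\end{gathered}
\label{X}
\end{equation}
The spin $\frac12\to\frac32$ transition matrices obey $S_iS_j^\dagger=\delta_{ij}-\frac13\sigma_i\sigma_j$. Thus $X_{r0}^\dagger X_{r0}=|h_r|^2$ and $X_{s0}^\dagger X_{s0}=|d_s|^2$.

Next let the heavy-quark current $J$ bring a meson of small velocity $\be$ to rest. Apart from a heavy-spinor factor, which we drop, its matrix elements are the cloud overlaps
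\begin{equation}
U=1-i\be\cdot\bm K+O(\eta^2).
\end{equation}
The operator $\bm K$ is a Hermitian, isoscalar, polar vector. It needs no renormalization, because the cusp anomalous dimension is $O(\eta^2)$. It connects the ground doublet only to the levels $r$ and $s$, and to first order
\begin{equation}
\begin{gathered}
U_{r0}=-\tau^{(r)}_{1/2}\,\bs\cdot\be,\qquad
U_{s0}=\sqrt3\,\tau^{(s)}_{3/2}\,\bm S^\dagger\cdot\be,\\
U_{0k}=-U_{k0}^\dagger\quad(k\ne0).
\end{gathered}
\label{U}
\end{equation}
The $\tau_j$ are the usual zero-recoil IW amplitudes, up to a choice of phase.

Put $T_j(\mu)=\sum_{\epsilon_k<\mu}|\tau_j^{(k)}|^2$. We use three known results of the operator product expansion \cite{Bjorken,Uraltsev,BLRW}:
\begin{gather}
T_{1/2}+2T_{3/2}=\rho^2-\tfrac14,\qquad T_{3/2}-T_{1/2}=\tfrac14,
\label{BU}\\
\frac{dT_j}{d\omega}\simeq\frac{8\alpha_s(\omega)}{27\pi\omega}\qquad(\omega\gg\Lambda_{\rm QCD}).
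\label{OPE}
\end{gather}
The first relation defines the IW slope $\rho^2(\mu)$ in the cutoff scheme, and the second holds up to powers of $1/\mu$. For the sum rules we need only the consequence $T_j(\mu)=O(\ln\mu)$ of Eq.~\eqref{OPE}.

\subsection{The one-pion amplitude}

Consider the emission of a $\pi^0$ by the current, with the cloud beginning and ending in the ground doublet. Up to a phase, the amplitude is $\mathcal A/(\sqrt2f_\pi)$, where
\begin{equation}
\begin{split}
\mathcal A(\omega)=-\sqrt2f_\pi\!\int\! d^4x\,&e^{i\omega(x^0-\hq\cdot\bm x)}\,\theta(x^0)\\
&\times\langle0|[j_\pi(x),J(0)]|0;\be\rangle.
\end{split}
\label{ret}
\end{equation}
Any contact terms are included in the retarded product. At $\be=0$ the current acts as the identity on the cloud and $\mathcal A$ vanishes. At first order, rotations and parity leave two structures:
\begin{equation}
\begin{gathered}
\mathcal A=\tfrac23\,\Phi_{1/2}(\omega)\,\bs\cdot\be-\Phi_{3/2}(\omega)\,\mathcal D,\\
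\mathcal D=(\bs\cdot\hq)(\be\cdot\hq)-\tfrac13\,\bs\cdot\be.
\end{gathered}
\label{decomp}
\end{equation}
They describe $S$- and $D$-wave pions, that is, final states with $j^P=\frac12^+$ and $\frac32^+$. We need three properties of the $\Phi_j$.

\emph{Causality.} The integrand of Eq.~\eqref{ret} is supported in the forward cone, where $x^0-\hq\cdot\bm x\ge0$. Hence each $\Phi_j$ is the Fourier transform of a distribution supported on a half-line, as in forward photon scattering \cite{GGT}. The advanced amplitudes $\Phi_j^{\rm adv}$ correspond to the opposite half-line.

\emph{Soft limit.} The current contains no light-quark field, so it commutes with the axial charges. As $\omega\to0$, only emission from the two external legs survives \cite{LLW}. On each leg the factor $\omega$ in Eq.~\eqref{vertex} cancels the propagator, leaving
\begin{equation}
\mathcal A(0)=X_{00}(\hq)-X_{00}(\hq').
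\end{equation}
Here $\hq'=\hq-\be+\hq(\be\cdot\hq)$ is the direction of the pion in the rest frame of the initial meson. Therefore $\mathcal A(0)=\hat g(\frac23\bs\cdot\be-\mathcal D)$, and
\begin{equation}
\Phi_{1/2}(0)=\Phi_{3/2}(0)=\hat g.
\label{soft}
\end{equation}

\emph{Positivity.} The one-pion states are among those counted in $T_j$. By Eq.~\eqref{U}, the total transition probabilities into the two channels are $T_{1/2}\eta^2$ and $2T_{3/2}\eta^2$. The one-pion probability, summed over pion charges, is
\begin{equation}
\frac{3}{2f_\pi^2}\int\!\frac{d^3q}{(2\pi)^32\omega}\,\mathcal A^\dagger\mathcal A
=\frac{3}{8\pi^2f_\pi^2}\int\!\omega\,d\omega\,\overline{\mathcal A^\dagger\mathcal A},
\end{equation}
where the bar is the angular average. Since $\overline{\mathcal D}=0$ and $\overline{\mathcal D^2}=\frac29\eta^2$, we obtain
\begin{equation}
\begin{split}
\omega\,|\Phi_{1/2}|^2&\le6\pi^2f_\pi^2\,dT_{1/2}/d\omega,\\
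\omega\,|\Phi_{3/2}|^2&\le24\pi^2f_\pi^2\,dT_{3/2}/d\omega.
\end{split}
\label{pos}
\end{equation}
At $-\omega$ the amplitude describes absorption, and it obeys the same inequalities because $\bm K$ is Hermitian. They also hold for $\Phi^{\rm adv}_j$, in which in- and out-states are interchanged.

\subsection{The sum rules}

Equation~\eqref{pos} and $T_j=O(\ln\mu)$ give
\begin{equation}
\int_{\mu<|\omega|<2\mu}|\Phi_j|^2\,d\omega=O\!\left(\frac{\ln\mu}{\mu}\right).
\end{equation}
Summing over dyadic intervals, and using Eq.~\eqref{soft} near the origin, shows that $\Phi_j$ and $\Phi_j^{\rm adv}$ are square integrable on the real line. Their Fourier transforms are then square-integrable functions on opposite half-lines. By Titchmarsh's theorem \cite{Titchmarsh}, $\Phi_j$ is the Cauchy integral of $\Phi_j-\Phi_j^{\rm adv}$, with no subtraction.

This difference is the transform of the full commutator in Eq.~\eqref{ret}, which we evaluate by inserting complete sets of states. The ground doublet drops out because $\omega\delta(\omega)=0$. For excited states $U_{0k}$ is already $O(\eta)$, so the motion of the initial meson may be ignored in the other factors. Using Eq.~\eqref{vertex}, we find
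\begin{equation}
\mathcal A(\omega)=\sum_{k\ne0}\epsilon_k\!\left[\frac{X_{0k}U_{k0}}{\omega-\epsilon_k+i0}+\frac{U_{0k}X_{k0}}{\omega+\epsilon_k+i0}\right].
\label{disp}
\end{equation}
The limit $\omega\to0$ can be taken under the sum: by chiral power counting, the discontinuity due to soft $H\pi$ states is $O(\epsilon_k^2)$.

From Eqs.~\eqref{X} and \eqref{U},
\begin{equation}
\begin{split}
X_{0r}U_{r0}&=-h_r^*\,\tau^{(r)}_{1/2}\;\bs\cdot\be,\\
X_{0s}U_{s0}&=\tfrac{3}{\sqrt2}\,d_s^*\,\tau^{(s)}_{3/2}\;\mathcal D,
\end{split}
\end{equation}
and $U_{0k}X_{k0}=-(X_{0k}U_{k0})^\dagger$. Hence
\begin{equation}
\begin{split}
\mathcal A(0)={}&2\,\Rea\!\sum_rh_r^*\tau^{(r)}_{1/2}\;\bs\cdot\be\\
&-3\sqrt2\,\Rea\!\sum_sd_s^*\tau^{(s)}_{3/2}\;\mathcal D.
\end{split}
\end{equation}
Comparison with Eqs.~\eqref{decomp} and \eqref{soft} yields the two sum rules
\begin{equation}
\boxed{\;\hat g=3\,\Rea\!\sum_rh_r^*\tau^{(r)}_{1/2}=3\sqrt2\,\Rea\!\sum_sd_s^*\tau^{(s)}_{3/2}\;}
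\label{sumrules}
\end{equation}
They hold for any $N_c$ and receive no radiative corrections.

Their rate of convergence is also controlled. Let $t_j(\mu)$ be the contribution of the states with $\epsilon_k>\mu$ to the sum rule in channel $j$. In terms of the discontinuity,
\begin{equation}
|t_j|\le\frac1\pi\int_\mu^\infty\frac{d\omega}{\omega}\left(|\Phi_j|+|\Phi_j^{\rm adv}|\right).
\end{equation}
Inserting Eqs.~\eqref{OPE} and \eqref{pos} gives, at leading order in $\alpha_s(\mu)$,
\begin{equation}
|t_{1/2}|\le t,\quad|t_{3/2}|\le2t,\quad
t=\frac83\sqrt{\frac{\alpha_s}{\pi}}\;\frac{f_\pi}{\mu}.
\label{tail}
\end{equation}

Equation~\eqref{sumrules} has a simple meaning. Take $\hq=\hat{\bm z}$, and let $\bm L$ be the total angular momentum of the cloud. At $\omega=0$, Eq.~\eqref{disp} reads $i\langle0|[X,\be\cdot\bm K]|0\rangle=\hat g\,\bs\cdot\be_\perp$. Since $i\langle0|[X,L_y]|0\rangle=\hat g\sigma_x$, this is equivalent to
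\begin{equation}
\langle0|[X,K_z]|0\rangle=\langle0|[X,K_x-L_y]|0\rangle=0.
\label{comm}
\end{equation}
These are the Lorentz generators that preserve the direction of the pion.

\subsection{The upper bound}

In the present normalization the AW sum rule is \cite{Weinberg,CP,BLY}
\begin{equation}
\hat g^2+\sum_r|h_r|^2+\sum_s|d_s|^2+R=1.
\label{AW}
\end{equation}
The remainder $R$ is the sum of $|X_{k0}|^2$ over all other isospin-$\frac12$ states, minus one half of the sum over isospin-$\frac32$ states. The latter need an extra quark pair and are suppressed by $1/N_c$. Thus $R\ge0$ in the large-$N_c$ limit.

Apply the Cauchy-Schwarz inequality to the part of Eq.~\eqref{sumrules} below $\mu$:
\begin{equation}
\begin{split}
(\hat g-t_{1/2})^2&\le9\,T_{1/2}\sum_r|h_r|^2,\\
(\hat g-t_{3/2})^2&\le18\,T_{3/2}\sum_s|d_s|^2.
\end{split}
\end{equation}
By Eq.~\eqref{BU}, $9T_{1/2}=3\rho^2-\frac94$ and $18T_{3/2}=6\rho^2$. Substitution in Eq.~\eqref{AW} gives
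\begin{equation}
\hat g^2+\frac{(\hat g-t_{1/2})^2}{3\rho^2-9/4}+\frac{(\hat g-t_{3/2})^2}{6\rho^2}\le1-R.
\label{full}
\end{equation}
For $R\ge0$, and up to the power corrections $t_j$, this becomes
\begin{equation}
\boxed{\;\hat g^2\le\frac{2\rho^2\,(4\rho^2-3)}{(2\rho^2-1)(4\rho^2+1)}\;}
\label{bound}
\end{equation}
The right side is below 1 for every finite $\rho^2\ge\frac34$ and vanishes at $\rho^2=\frac34$. Equation~\eqref{bound} therefore strengthens both $\hat g\le1$ and Uraltsev's inequality.

A nonrelativistic constituent quark of mass $m$, bound in an $S$ wave, provides a check. At leading orders in its velocity, $\bm K=-m\bm r$ and $X=\sigma_z-\bs_\perp\cdot\bm p_\perp/m$. Then $i[X,\be\cdot\bm K]=\bs\cdot\be_\perp$, so both sum rules hold with $\hat g\simeq1$. Moreover, $X^2=1$ gives $1-\hat g^2\simeq\frac23\langle p^2\rangle/m^2$, while $\rho^2\simeq m^2\langle r^2\rangle/3$. For large $\rho^2$, Eq.~\eqref{bound} reads $1-\hat g^2\ge1/(2\rho^2)$, which becomes
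\begin{equation}
\langle p^2\rangle\langle r^2\rangle\ge9/4.
\end{equation}
This is Heisenberg's inequality with its sharp constant.

\section{Numerical results and discussion}
\label{sec3}

All numbers below follow by direct arithmetic from published inputs. Those inputs refer to nonzero light-quark masses, and we neglect this difference unless stated otherwise.

A heavy-quark-expansion fit to $B\to D^{(*)}$ form factors gives $\rho^2=1.15$, with a 68\% interval $[0.98,1.30]$ \cite{Bordone}. We identify it with the cutoff slope at $\mu=2.5~{\rm GeV}\simeq\sqrt{m_bm_c}$. By Eq.~\eqref{OPE}, a factor of two in $\mu$ changes $\rho^2$ by about $0.06$. With $\alpha_s=0.3$, Eq.~\eqref{tail} gives $t=0.043$.

\begin{table}[b]
\caption{\label{tab1}Upper limits on $\hat g$ for $R\ge0$. The third column uses the least favorable tails allowed by Eq.~\eqref{tail}. The last is the value attained by the example in the Appendix.}
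\begin{ruledtabular}
\begin{tabular}{cccc}
$\rho^2$&Eq.~\eqref{bound}&Eq.~\eqref{full}&Eq.~\eqref{example}\\ \hline
0.98&0.62&0.65&0.58\\
1.15&0.71&0.74&0.65\\
1.30&0.76&0.78&0.68
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab1} lists the resulting limits. At the upper end of the interval, and with the least favorable tails,
\begin{equation}
\hat g\le0.78.
\label{limit}
\end{equation}
Conversely, the lattice value $\hat g=0.492(29)$ requires $\rho^2\ge0.86(2)$ by Eq.~\eqref{bound}, or $\rho^2\ge0.84(2)$ with the tails. We have not proved $R\ge0$ for $N_c=3$. A negative $R$ would multiply the limit from Eq.~\eqref{bound} by $\sqrt{1-R}$, an increase of 10\% for $R=-0.2$.

The $j=\frac32$ sum rule can be confronted with data, because its lowest states are narrow. Equation~\eqref{vertex} gives them the one-pion width $3|d|^2\epsilon^3/(8\pi f_\pi^2)$. With heavy-quark spin weights and physical phase space \cite{BLY}, this becomes
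\begin{equation}
\Gamma(H_2^*)=\frac{3|d|^2}{8\pi f_\pi^2\epsilon^2}\,
\frac{2M_H\,p_H^5+3M_{H^*}\,p_{H^*}^5}{5M_{H_2^*}},
\end{equation}
where $\epsilon$ is the spin-averaged splitting and $p_{H^{(*)}}$ is the pion momentum. We assume that these channels saturate the measured widths \cite{PDG}. In MeV, the inputs and results are
\begin{equation*}
\begin{array}{c|cccc|c}
&\Gamma&\epsilon&p_H&p_{H^*}&|d|\\ \hline
B_2^*&24.2(1.7)&421&421&377&0.258(9)\\
D_2^*&47.3(8)&473&508&391&0.319(3)
\end{array}
\end{equation*}

We extrapolate linearly in $1/m_Q$. For the ratio of the bottom and charm expansion parameters we take the ratio of hyperfine splittings, $x=0.32$, and assign it an uncertainty of $0.05$. This gives $|d|=0.229(15)$ in the static limit. With the lattice value $\tau_{3/2}=0.526(23)$ \cite{BWP}, the first term of the sum rule has magnitude
\begin{equation}
3\sqrt2\,|d\,\tau_{3/2}|=0.51(4).
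\label{lowest}
\end{equation}
No determination of $\hat g$ enters this number, yet it matches the lattice result. The light-cone value $0.30(4)$ \cite{Wang} would require the higher states to cancel about 40\% of it. The error in Eq.~\eqref{lowest} does not cover those states, so this is a test of the sum rule and not a precision measurement.

The $j=\frac12$ channel is less well described by one state. The lattice values $\tau_{1/2}=0.296(26)$ \cite{BWP} and $h\simeq0.84$ \cite{BGG} give $3|h\tau_{1/2}|\simeq0.75$, above $\hat g$. In the chiral limit this state is very broad, and a proper test needs the $S$-wave continuum.

Finally, we pass to the $b$ quark by interpolating between the static and charm points, as was done with quenched data in Ref.~\cite{Abada}. Let $\hat g_\infty$ be the static on-shell coupling at the physical pion mass. Write $\hat g_H=\hat g_\infty+c_1y+c_2y^2$, with $y=1$ for charm and $y=x$ for bottom. Eliminating $c_1$,
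\begin{equation}
\hat g_B=(1-x)\,\hat g_\infty+x\,\hat g_D-x(1-x)\,c_2.
\label{interp}
\end{equation}
Experiment gives $\hat g_D=0.566(8)$. We set $\hat g_\infty-\hat g=0.02(2)$, which spans the range from zero to the one-loop chiral logarithm \cite{ALPHA}. We also set $c_2=0.00(5)$, corresponding to an expansion parameter of $0.3$ at charm. These two errors are power-counting estimates.

Equation~\eqref{limit} then implies $g_{B^*B\pi}\lesssim60$, with no lattice input for the coupling. Using instead the two-flavor lattice value of $\hat g$,
\begin{equation}
\begin{split}
\hat g_B&=0.529\,(20)_{\rm lat}(14)_{m_\pi}(11)_{c_2}(4)_{x,\,\rm exp},\\
g_{B^*B\pi}&=43.1(2.2).
\end{split}
\label{gB}
\end{equation}
This step is independent of the new sum rules. Its 5\% uncertainty compares with 14\% for the direct lattice calculation \cite{Flynn}. The DSEs/BSEs value \cite{XR} lies about 7\% below it, a difference comparable to the combined errors.

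\section{Summary}
\label{sec4}

We have shown that in the static and chiral limits the coupling $\hat g$ obeys two exact sum rules, one for each $P$-wave channel. They follow from causality, the soft-pion theorem and the logarithmic growth of the Bjorken sum. Neither an interaction kernel nor the impulse approximation is involved, and the high-energy tails are bounded explicitly.

For a non-negative AW remainder, the sum rules bound $\hat g$ by the IW slope. This gives $\hat g\le0.78$ in place of $\hat g\le1$, and $\rho^2\ge0.84(2)$ in place of $\rho^2\ge3/4$. The lowest narrow doublet accounts for the lattice value of $\hat g$ within errors.

The main open points are the sign of $R$ at $N_c=3$ and the size of the radially excited terms. Both are accessible to lattice and continuum methods. For the latter, Eq.~\eqref{sumrules} also offers a way to measure truncation errors, since it relates three quantities that can be computed separately.

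\appendix
\section{Near-optimality of the bound}

We construct an example with a unitary representation of the Lorentz group, which implies Eq.~\eqref{BU}, and an operator $X$ with $X^2=1$, which implies Eq.~\eqref{AW} with $R\ge0$. The operator will commute with the subgroup that preserves the pion direction, so Eq.~\eqref{comm} holds. The example tests these algebraic premises and is not meant as a model of QCD.

Following Ref.~\cite{LOR}, take the principal-series representation of $SL(2,\mathbb C)$ on $L^2(\mathbb C)$,
\begin{equation}
(V^\nu f)(z)=\frac{\beta z+\delta}{|\beta z+\delta|^{3-2i\nu}}\;
f\!\left(\frac{\alpha z+\gamma}{\beta z+\delta}\right),
\end{equation}
with $\nu$ real. Its spin-$\frac12$ doublet is
\begin{equation}
f_1^\nu=\sqrt{2/\pi}\,(1+|z|^2)^{i\nu-3/2},\qquad f_2^\nu=zf_1^\nu.
\end{equation}
A longitudinal boost acts as $f(z)\to e^{(1-i\nu)\eta}f(e^\eta z)$. With $u=|z|^2/(1+|z|^2)$,
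\begin{equation}
\begin{split}
\|K_zf_1^\nu\|^2&=2\!\int_0^1\!du\,(1-u)\big[(1-3u)^2+\nu^2(1-2u)^2\big]\\
&=\tfrac12+\tfrac13\nu^2.
\end{split}
\end{equation}
Since this norm equals $\rho^2-\frac14$, we have $\nu^2=3\rho^2-\frac94$.

The subgroup $\beta=0$ preserves a null direction. It acts by translations, rotations and dilatations of $z$, and depends on $\nu$ only through the phase $e^{-i\nu\eta}$. Let $(k,\phi)$ be polar coordinates in Fourier space. On this subgroup the unitary multiplier
\begin{equation}
W=i\,(k/2)^{2i\nu}\,\Gamma(\tfrac32-i\nu)/\Gamma(\tfrac32+i\nu)
\end{equation}
satisfies $WV^\nu=V^{-\nu}W$. On $V^\nu\oplus V^{-\nu}$ define
\begin{equation}
X=\begin{pmatrix}0&W^\dagger\\W&0\end{pmatrix},\qquad
|0,a\rangle=\frac{f_a^\nu\oplus f_a^{-\nu}}{\sqrt2}.
\end{equation}
Then $X^2=1$, and $X$ commutes with the subgroup.

In terms of modified Bessel functions $\mathsf K$, and up to a common constant, the Fourier transforms are
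\begin{equation}
\begin{pmatrix}\tilde f_1^\nu\\ \tilde f_2^\nu\end{pmatrix}
=\frac{(k/2)^{1/2-i\nu}}{\Gamma(\frac32-i\nu)}
\begin{pmatrix}\mathsf K_{1/2-i\nu}(k)\\-ie^{i\phi}\,\mathsf K_{1/2+i\nu}(k)\end{pmatrix}.
\end{equation}
After the prefactor and a common $e^{i\phi/2}$ are removed, reflection acts as $\phi\to-\phi$ combined with exchange of the two summands. It interchanges the spin states and reverses $X$, as required for a pseudoscalar.

The overlaps are $\langle f_1^{-\nu}|W|f_1^\nu\rangle=iF^*$ and $\langle f_2^{-\nu}|W|f_2^\nu\rangle=iF$, where
\begin{equation}
F=\frac{\int_0^\infty k^2\,\mathsf K_{1/2+i\nu}^2\,dk}{\int_0^\infty k^2\,|\mathsf K_{1/2+i\nu}|^2\,dk}
=\frac{(1+i\nu)\,\pi\nu\coth\pi\nu}{1+4\nu^2}.
\end{equation}
Here we used $\int_0^\infty k^2\mathsf K_a\mathsf K_b\,dk=\frac12\prod_{\pm,\pm}\Gamma\big(\frac{3\pm a\pm b}{2}\big)$. The two spin states thus have $\langle X\rangle=\pm\,\mathrm{Im}\,F$, so that
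\begin{equation}
\hat g=\frac{\pi\nu^2\coth\pi\nu}{1+4\nu^2},\qquad\nu=\sqrt{3\rho^2-9/4}.
\label{example}
\end{equation}
As $\rho^2\to\frac34$, both this value and the limit in Eq.~\eqref{bound} behave as $\nu$, so the bound is asymptotically sharp. For the slopes in Table~\ref{tab1}, these premises leave room for an improvement of at most about 10\%.

\end{document}
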